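# A short proof that equivariant Callias-type operators have an index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo proved that an invariant Dirac-type operator which is invertible outside a cocompact set defines a class in $KK(\mathbb C,C^*(G))$, and that Callias-type operators are of this kind. We give a short proof for every Lie group $G$ and for both the maximal and the reduced group $C^*$-algebra. It consists of one averaged inequality, one resolvent identity and one wave identity. An appendix reproves Guo's theorem on the Higson corona. It also shows that his scalar curvature theorem needs an additional hypothesis, and proves a corrected version.

## 1. Statement and previous work

### Setting

A Lie group $G$ acts properly and isometrically on a Riemannian manifold $M$; both are second countable. Let $dg$ be a left Haar measure, $\mu$ the modular function, and $A$ the maximal or reduced $C^*$-algebra of $G$. A subset of $M$ is *cocompact* if its image in $M/G$ is relatively compact.

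Let $E\to M$ be a graded Hermitian $G$-bundle and $\Gamma=C_c^\infty(M,E)$. Write $(s,t)$ for the $L^2$ inner product, linear in $t$. The Hilbert $A$-module $\mathcal E$ is the completion of $\Gamma$ for
$$\langle s,t\rangle(g)=\mu(g)^{-1/2}(s,gt),\qquad s\cdot b=\int_G\mu(g)^{-1/2}b(g^{-1})\,gs\,dg. \tag{1}$$

Throughout, $B=D+\Phi$, where both terms are odd, invariant and formally self-adjoint. The operator $D$ is smooth and has the principal symbol of a Dirac operator. The term $\Phi$ is a $C^1$ endomorphism, possibly zero or unbounded. By (1), $B$ is symmetric on $\Gamma\subset\mathcal E$, and we also write $B$ for its closure. Let $\mathcal E^2$ be the completion of $\Gamma$ for $\sum_{k=0}^2\langle B^ks,B^kt\rangle$.

Following [G, Def. 4.2], we call $B$ *$G$-invertible at infinity* if:

- it is regular and self-adjoint, and
- for some smooth, invariant, cocompactly supported function $f\ge0$, the map $B^2+f:\mathcal E^2\to\mathcal E$ has an adjointable inverse.

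We call $B$ a *$G$-Callias-type operator* if $D\Phi+\Phi D$ is a bounded endomorphism and $D\Phi+\Phi D+\Phi^2\ge c>0$ outside a cocompact set.

The main theorem of [G] is the following.

**Theorem A** ([G, Thms. 4.14 and 4.19]). *Let $B$ be $G$-invertible at infinity and put $F=B(B^2+f)^{-1/2}$. Then $(\mathcal E,F)$ is a Kasparov $(\mathbb C,A)$-module. Its class*
$$\operatorname{index}_G B\in KK(\mathbb C,A)=K_0(A)$$
*does not depend on $f$.*

Its companion supplies the examples.

**Theorem B** (cf. [G, Prop. 5.5 and Thm. 5.6]). *Let $M$ be complete.*

1. *The operator $B$ is regular and self-adjoint, and $\mathcal E^2=\operatorname{dom}B^2$.*
2. *Suppose $B^2=P^*P+W$ on $\Gamma$, where $P$ is a smooth invariant differential operator into a Hermitian $G$-bundle, and $W$ is a continuous invariant Hermitian endomorphism with $W\ge c>0$ outside a cocompact set. Then $B$ is $G$-invertible at infinity.*

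*In particular, taking $P=D$, every $G$-Callias-type operator is $G$-invertible at infinity.*

Completeness is also assumed in [G, Prop. 5.5], on which [G, Thm. 5.6] rests. Theorem A does not need it.

### Previous proofs

Guo's proof [G, §§3–5] builds a scale of Sobolev modules and proves boundedness and adjointability results for properly supported operators on them. It then adapts a chain of resolvent and commutator estimates of Bunke [B, Lemmas 1.4–1.11]. Regularity is reduced to Kasparov's cocompact theorem [K, Thm. 5.8] by equivariant collars and doubling.

Guo, Hochs and Mathai later constructed the index through localised Roe algebras. They treat the reduced algebra for unimodular groups [GHM1], and the maximal algebra for unimodular groups of at most exponential growth [GHM2]. For Theorem A itself, their paper [GHM3] refers back to [G].

On the abstract side, Wahl [W] associates Kasparov modules to unbounded Fredholm operators. Fries [F] shows that invertibility at infinity characterises Fredholmness, and that the cycles of Bunke and Wahl give the same class. These results take regularity and a Rellich property as input.

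### What is new

Theorems A and B are due to Guo. The contribution here is the proof.

| Step | In [G] | Here |
|---|---|---|
| Rellich lemma | Sobolev modules; operator norm estimates for averaged kernels | Average one scalar inequality (§2) |
| Kasparov module | Separate arguments for boundedness, $F-F^*$, $F^2-1$ and the choice of $f$ | One formula, with no commutators (§3) |
| Regularity | Exhaustion, collars, doubling and the cocompact theorem | An explicit approximate solution of $(1+B^2)u=s$ (§4) |

Several ideas are borrowed. Lemma 1 is Kasparov's positivity argument [K, Lemma 5.3], stated for forms in place of operators. This change is what removes the Sobolev modules from the argument. The integral in §3 is that of Baaj and Julg [BJ], also used in [B]. Proving self-adjointness by the wave equation is Chernoff's method [C], which Roe [R] and Kordyukov [Ko] applied to foliation algebras.

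### Facts used

The proofs of Theorems A and B quote only the following textbook facts. None involves a group action.

- **Elliptic theory.** The local elliptic estimate and elliptic regularity for $D$, and the classical Rellich lemma.
- **Hilbert modules** [L, Chs. 4, 9, 10]. A closed, densely defined, symmetric operator $T$ is regular and self-adjoint if and only if $T\pm i$ have dense range. Such operators have a continuous functional calculus. Their squares and their bounded self-adjoint perturbations are again regular and self-adjoint. Such a $T$ has spectrum in $[c,\infty)$ if and only if $\langle s,Ts\rangle\ge c\langle s,s\rangle$ on its domain.
- **Waves** [C], needed only for Theorem B. If $M$ is complete, then $D$ is essentially self-adjoint on $L^2(E)$, and $e^{itD}$ enlarges supports by distance at most $|t|$. By the Trotter product formula, the same holds after adding a bounded Hermitian endomorphism to $D$.

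## 2. Averaging inequalities

For $\varphi\in C_c^\infty(M)$ put $\varphi^G(x)=\int_G\varphi(h^{-1}x)\,dh$. By properness, this function is smooth, invariant and cocompactly supported, hence bounded.

For every cocompact $K$ there is $\varphi\ge0$ with $\varphi^G=1$ on $K$. Indeed, choose $\varphi_0\ge0$ with $\varphi_0^G\ge1$ on $K$. Then take $\varphi=\varphi_0\,\chi(\varphi_0^G)$, where $\chi\geq 0$ is smooth and $\chi(x)=1/x$ for $x\ge1$.

Let $q$ be a Hermitian form on $\Gamma$ such that $(h,k)\mapsto q(hs,ks)$ lies in $C_c(G\times G)$ for every $s$. Define $q^G(s)\in C_c(G)$ by
$$q^G(s)(g)=\mu(g)^{-1/2}\int_G q(h^{-1}s,h^{-1}gs)\,dh .$$

**Lemma 1.** *If $q$ is positive semidefinite, then $q^G(s)\ge0$ in $A$.*

*Proof.* Let $\pi$ be a unitary representation of $G$ and $\xi$ a vector. Substituting $h\mapsto h^{-1}$ and then $k=hg$ gives
$$\big(\xi,\pi(q^G(s))\xi\big)=\iint\mu(hk)^{-1/2}\,q(hs,ks)\,\big(\pi(h)\xi,\pi(k)\xi\big)\,dh\,dk .$$
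This is nonnegative, because a product of positive semidefinite kernels is positive semidefinite. ∎

We use two kinds of forms. Let $\varphi\in C_c^\infty(M)$ be real, $w$ a continuous invariant Hermitian endomorphism, $P\in\{1,B\}$, and $e\in\Gamma$. The support condition holds by properness, and the definitions give
$$\begin{aligned}
q(s,t)&=(Ps,\varphi wPt)&&\Longrightarrow& q^G(s)&=\langle Ps,\varphi^GwPs\rangle,\\
q(s,t)&=(s,e)(e,t)&&\Longrightarrow& q^G(s)&=\langle s,e\rangle\langle e,s\rangle .
\end{aligned}\tag{2}$$
The last product is convolution.

Take $P=1$ and $\varphi\geq0$ with $\varphi^G=1$ on $\operatorname{supp}s$. Lemma 1 then shows that
$$w\ge0\text{ pointwise}\quad\Longrightarrow\quad\langle s,ws\rangle\ge0. \tag{3}$$
For $w=1$ this is positivity of the inner product (1). For $w=\|f\|_\infty^2-f^2$ it shows that each bounded, continuous, real invariant function $f$ acts as a self-adjoint element of $\mathcal L(\mathcal E)$.

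By properness and $\|\cdot\|_A\le\|\cdot\|_{L^1(G)}$, each compact $K\subset M$ has a constant $C_K$ such that
$$\|s\|_{\mathcal E}\le C_K\|s\|_{L^2}\qquad\text{if }\operatorname{supp}s\subset K. \tag{4}$$
By approximation, compactly supported $L^2$ sections lie in $\mathcal E$, and (1) and (3) hold for them. Likewise $C^1_c(M,E)\subset\operatorname{dom}B$, so $\Gamma\subset\mathcal E^2\subset\operatorname{dom}B^2$. It also follows from (4) that $\mathcal E$ is separable, hence countably generated.

When $B$ is regular and self-adjoint, we write
$$a=(1+B^2)^{-1/2},\qquad Z=Ba,\qquad\text{so that}\quad a^2+Z^2=1.$$
A dot denotes the image of an operator in $\mathcal L(\mathcal E)/\mathcal K(\mathcal E)$.

**Lemma 2** (Rellich lemma). *Let $B$ be regular and self-adjoint, and let $f$ be a continuous, real, invariant, cocompactly supported function. Then $fa$ is compact.*

*Proof.* Choose nonnegative $\varphi,\psi\in C_c^\infty(M)$ with $(\varphi^2)^G\ge f^2$ and $\psi=1$ on $\operatorname{supp}\varphi$. Put $N(s)=(s,\psi s)+(Bs,\psi Bs)$. The elliptic estimate gives $\|\varphi s\|_{H^1}^2\le CN(s)$, so the set $\{\varphi s:s\in\Gamma,\ N(s)\le1\}$ is precompact in $L^2$.

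Given $\varepsilon>0$, this set lies within $\sqrt\varepsilon$ of the span of finitely many orthonormal sections $v_j\in\Gamma$. Put $e_j=\varphi v_j$. Pythagoras' theorem gives the classical Friedrichs inequality
$$(s,\varphi^2s)\le\varepsilon N(s)+\sum_j(s,e_j)(e_j,s),\qquad s\in\Gamma .$$
Apply Lemma 1 to the difference of the two sides. By (2) and (3),
$$\langle s,f^2s\rangle\le\varepsilon\|\psi^G\|_\infty\big(\langle s,s\rangle+\langle Bs,Bs\rangle\big)+\sum_j\langle s,e_j\rangle\langle e_j,s\rangle .$$
This extends by continuity to $s\in\operatorname{dom}B$. Putting $s=ay$ with $y\in\mathcal E$, we obtain
$$0\le af^2a\le\varepsilon\|\psi^G\|_\infty+\sum_j ae_j\langle ae_j,\,\cdot\,\rangle .$$
The sum has finite rank, so $\|\dot f\dot a\|^2\le\varepsilon\|\psi^G\|_\infty$. Since $\psi$ does not depend on $\varepsilon$, we get $\dot f\dot a=0$. ∎

## 3. Proof of Theorem A

**Lemma 3.** *Let $B$ be a regular self-adjoint operator on any Hilbert module $\mathcal E$. Let $0\le f\in\mathcal L(\mathcal E)$, and suppose that $fa$ is compact and that $T=B^2+f$ is surjective. Then $F=BT^{-1/2}$ belongs to $\mathcal L(\mathcal E)$, the element $\dot Z$ is invertible, and*
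$$\dot F=\operatorname{sign}\dot Z .$$

*Proof.* The operator $T$ is regular, self-adjoint and nonnegative. Being surjective, it is injective. By the closed graph theorem, $T\ge c$ for some $c>0$.

For $\lambda\ge0$ put $Q_\lambda=(B^2+1+\lambda^2)^{-1}$ and $R_\lambda=(T+\lambda^2)^{-1}$. Then
$$R_\lambda=Q_\lambda+Q_\lambda(1-f)R_\lambda. \tag{5}$$
Integrate (5), using $x^{-1/2}=\frac2\pi\int_0^\infty(x+\lambda^2)^{-1}d\lambda$, and apply the closed operator $B$. This gives
$$F=Z+\frac2\pi\int_0^\infty BQ_\lambda(1-f)R_\lambda\,d\lambda. \tag{6}$$
The integral converges in the norm of $\mathcal L(\mathcal E)$, since $\|BQ_\lambda\|\le1$ and $\|R_\lambda\|\le(c+\lambda^2)^{-1}$. So $F$ is everywhere defined and adjointable.

Now work modulo compact operators. As $a^2-R_1=a^2fR_1$ is compact, we have
$$\dot R_1=\dot a^2=1-\dot Z^2 .$$
Since $\|R_1\|<1$, the element $\dot Z$ is invertible. Next,
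$$BQ_\lambda=Z(1+\lambda^2a^2)^{-1}a,\qquad R_\lambda=R_1\big(1+(\lambda^2-1)R_1\big)^{-1}.$$
The first formula shows that $BQ_\lambda f$ is compact, so the factor $1-f$ in (6) may be replaced by $1$. The two formulas then show that $\dot F$ lies in the commutative algebra $C^*(1,\dot Z)$.

A character of this algebra sends $\dot Z$ to $x/\sqrt{1+x^2}$ for some nonzero $x\in[-\infty,\infty]$. It therefore sends $\dot F$ to
$$\frac{x}{\sqrt{1+x^2}}+\frac2\pi\int_0^\infty\frac{x\,d\lambda}{(x^2+1+\lambda^2)(x^2+\lambda^2)}=\operatorname{sign}x .$$
For $x=\pm\infty$ the two terms are read as $\pm1$ and $0$. ∎

**Proof of Theorem A.** By Lemma 2, Lemma 3 applies. So $\dot F=\operatorname{sign}\dot Z$ is a self-adjoint unitary, which means that $F-F^*$ and $F^2-1$ are compact. The operator $F$ is odd, since $B$ is odd and $T$ is even. Thus $(\mathcal E,F)$ is a Kasparov module.

The operator $Z$ does not involve $f$. Changing $f$ therefore changes $F$ by a compact operator, which preserves its class. ∎

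In [G, Def. 4.11], $F$ is first defined on $\operatorname{dom}B$ by $s\mapsto\frac2\pi\int_0^\infty BR_\lambda s\,d\lambda$. This is the same operator, since $B$ is closed.

## 4. Proof of Theorem B

An equivariant unitary on $L^2(E)$ that preserves compact supports preserves the inner product (1) exactly. So the ordinary wave group is isometric for the norm of $\mathcal E$, whatever the growth of $G$.

**Part 1.** We show that $(1+B^2)\Gamma$ is dense in $\mathcal E$. Fix $s\in\Gamma$ and $\tau>0$. Let $K$ be the closed $\tau$-neighbourhood of $\operatorname{supp}s$, which is compact by completeness.

Choose a real $\varphi$ with $\varphi^G=1$ on $K$. The endomorphism $\varphi^G\Phi$ is bounded, so $B'=D+\varphi^G\Phi$ defines a self-adjoint operator on $L^2(E)$. The unitaries $U_t=e^{itB'}$ commute with $G$, and $U_ts$ is supported in $K$ for $|t|\le\tau$. By (1),
$$\|U_ts\|_{\mathcal E}=\|s\|_{\mathcal E}.$$

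Define an $L^2$ section supported in $K$ by
$$u=\frac1{2\cosh\tau}\int_{-\tau}^{\tau}\sinh(\tau-|t|)\,U_ts\,dt .$$
Two integrations by parts give
$$(1+x^2)\int_{-\tau}^\tau\sinh(\tau-|t|)\,e^{itx}\,dt=2\cosh\tau-e^{i\tau x}-e^{-i\tau x}.$$
By the spectral theorem, $u\in\operatorname{dom}B'^2$. Since $B'=B$ on sections supported in $K$,
$$(1+B^2)u=s-\frac{U_\tau s+U_{-\tau}s}{2\cosh\tau}. \tag{7}$$

Elliptic regularity gives $u,B'u\in H^1$. Hence $Du=B'u-\Phi u\in H^1$, and so $u\in H^2$. Approximate $u$ in $H^2$ by smooth sections supported in a fixed compact set. By (4), the left side of (7) lies in the closure of $(1+B^2)\Gamma$ in $\mathcal E$. Its distance from $s$ is at most $\|s\|_{\mathcal E}/\cosh\tau$. Letting $\tau\to\infty$ proves density.

Since $1+B^2=(B\pm i)(B\mp i)$, both $B\pm i$ have dense range. So $B$ is regular and self-adjoint. As $(1+B^2)^{-1}$ is bounded, density also shows that $\Gamma$ is a core for $B^2$. That is, $\mathcal E^2=\operatorname{dom}B^2$.

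**Part 2.** The endomorphism $W$ is bounded on cocompact sets. So we can choose $f=\varphi^G\ge0$ with $W+f\ge c$ everywhere. By (3), the operator $T=B^2+f$ satisfies
$$\langle s,Ts\rangle=\langle Ps,Ps\rangle+\langle s,(W+f)s\rangle\ge c\langle s,s\rangle$$
on the core $\Gamma$. Hence $T$ is invertible.

By (5) with $\lambda=0$, we have $T^{-1}=a^2\big(1+(1-f)T^{-1}\big)$. This is adjointable as a map $\mathcal E\to\mathcal E^2$, because $a^2:\mathcal E\to\mathcal E^2$ has adjoint $(1+B^2+B^4)a^2$. ∎

## Appendix. The two applications in [G]

The proofs of Theorems A and B do not use this appendix. It treats the two remaining theorems in the introduction of [G].

### The Higson corona

Consider the bounded smooth invariant functions $u$ for which $|du|\to0$ at infinity in $M/G$. Let $\mathcal C$ be their uniform closure modulo $C_0(M/G)$. This is the algebra of functions on the Higson $G$-corona.

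**Proposition C** ([G, Thm. 6.19]). *If $M$ is complete and $M/G$ is not compact, then $K_*(\mathcal C)$ is uncountable.*

We use the same functions as [G], which follows Keesling [Ke], but need no Čech cohomology or Chern character.

*Proof.* If all components of $M/G$ are compact, there are infinitely many. The characteristic functions of unions of components then give uncountably many classes in $K_0(\mathcal C)$, distinguished by their rank functions.

Otherwise, pass to a direct summand and assume that $M/G$ is connected. The distance $\delta$ to a fixed orbit is invariant, $1$-Lipschitz and unbounded, and its sublevel sets are cocompact.

To smooth $\delta$, choose nonnegative $\varphi_j\in C_c^\infty(M)$ such that the $\varphi_j^G$ form a locally finite partition of unity. By smooth approximation of Lipschitz functions [AFLR], for any $\varepsilon_j>0$ there are smooth $\delta_j$ with $|\delta_j-\delta|\le\varepsilon_j$ and $|d\delta_j|\le2$. Put $\rho=\sum_j(\varphi_j\delta_j)^G$. Averaging one-forms in the same way as functions, we have
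$$d\rho=\sum_j\big(\varphi_j\,d\delta_j+(\delta_j-\delta)\,d\varphi_j\big)^G .$$
So $|\rho-\delta|\le1$ and $|d\rho|\le3$ if the $\varepsilon_j$ are small enough.

Let $\ell=\log(2+\rho)$. Then $t\mapsto[e^{it\ell}]$ is a homomorphism $\mathbb R\to K_1(\mathcal C)$. We show that it is injective.

Suppose $[e^{it\ell}]=0$. Taking determinants shows that $e^{it\ell}$ is homotopic to $1$ among the unitaries of the commutative algebra $\mathcal C$. Thus $e^{it\ell}=e^{iv}$ in $\mathcal C$ for some bounded, continuous, real function $v$. For large $R$, the function $t\ell-v$ is then within $1$ of $2\pi\mathbb Z$ on $\{\delta\ge R\}$. So it varies by at most $2$ along any path in that set. But there are such paths from $\{\delta=R\}$ to points where $\ell$ is arbitrarily large. Hence $t=0$. ∎

### Positive scalar curvature

Now let $M$ be complete and $G$-spin, and let $D$ be a graded sum of copies of the spin Dirac operator $D_0$. Then $D^2=\nabla^*\nabla+\kappa/4$, where $\kappa$ is the scalar curvature. Put $S=D\Phi+\Phi D$.

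Theorem 7.3 of the arXiv version of [G] asserts that if $\kappa>0$ pointwise, then every $G$-Callias-type operator $D+\Phi$ has index zero. **That statement is false, even for trivial $G$.**

**Counterexamples.** Give $\mathbb R^3$ the complete metric $dr^2+\eta(r)^2g_{S^2}$, for which
$$\kappa=-4\eta''/\eta+2(1-\eta'^2)/\eta^2 .$$
Let $\Psi$ be a smooth Hermitian $2\times2$ matrix function equal to $\sum_j x_j\sigma_j/r$ for $r\ge1$, where the $\sigma_j$ are the Pauli matrices. For $m>0$ put
$$D=\begin{pmatrix}0&D_0\\D_0&0\end{pmatrix},\qquad\Phi=m\begin{pmatrix}0&-i\Psi\\i\Psi&0\end{pmatrix}.$$
For $r\ge1$ we have $\Phi^2=m^2$ and $|S|\le Cm/\eta$. So $D+\Phi$ is of Callias type in both of the following cases.

- Take $\eta=\operatorname{arsinh}r$ and $m=1$. Then $\kappa>0$ everywhere and $|d\Psi|\to0$. Here $\Phi$ is exactly the potential that [G, §6.1] attaches to the corona projection $(1+\Psi)/2$.
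- Take $\eta=\tanh r$ and $m$ large. Then $\kappa=2+10\operatorname{sech}^2r\ge2$.

In both cases $\Phi^2-|S|$ is uniformly positive outside a large ball. Under this condition, Anghel's index theorem [A] (see also [GHM3, Thm. 3.4]) identifies the index, up to sign, with that of the Dirac operator on the boundary sphere twisted by the positive eigenbundle of $\Psi$. That bundle is the Hopf bundle, so the index is $\pm1$.

A correct statement must therefore compare $S$ with $\kappa$ at infinity. The usual argument of scaling down the potential gives the following.

**Proposition D.** *Let $D+\Phi$ be of $G$-Callias type and let $\kappa>0$ everywhere. Suppose there are $c>0$ and $0<\theta<1$ such that, outside a cocompact set $K$,*
$$\Phi^2\ge c\qquad\text{and}\qquad|S|^2\le\theta c\kappa .$$
*Then $\operatorname{index}_G(D+\Phi)=0$.*

This covers all cocompact actions. If $\kappa$ is uniformly positive, it also covers all the corona potentials of [G, §6.1], since for these $\Phi^2\to1$ and $S\to0$.

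*Proof.* For $0<t\le1$ put $B_t=D+t\Phi$, with associated operators $a_t$ and $Z_t$. Then
$$B_t^2=\nabla^*\nabla+W_t,\qquad W_t=\kappa/4+tS+t^2\Phi^2.$$
Since $t|S|\le\kappa/4+t^2|S|^2/\kappa$, we have $W_t\ge(1-\theta)ct^2$ outside $K$. So Theorems A and B apply to every $B_t$. For small $t$, the endomorphism $W_t$ is uniformly positive on $K$ as well. Then $B_t$ is invertible and has index zero.

It remains to show that the index does not depend on $t$. By Lemma 3 it is the Fredholm index of $Z_t:\mathcal E^+\to\mathcal E^-$. On $\Gamma$ we have
$$\langle B_ts,B_ts\rangle=\langle Ds,Ds\rangle+t\langle s,Ss\rangle+t^2\langle\Phi s,\Phi s\rangle .$$
As $S$ is bounded, the graph norms of the $B_t$ are equivalent. Hence $V_t=a_t^{-1}a_1$ is even, bounded and bijective. It is adjointable, because it is bounded and has the densely defined formal adjoint $a_1a_t^{-1}$.

Thus $B_ta_1=Z_tV_t$ is Fredholm, with the same index as $Z_t$. It is affine in $t$, hence norm continuous, so this index is constant. ∎

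## References

[A] N. Anghel, *On the index of Callias-type operators*, Geom. Funct. Anal. 3 (1993), 431–438.

[AFLR] D. Azagra, J. Ferrera, F. López-Mesas, Y. Rangel, *Smooth approximation of Lipschitz functions on Riemannian manifolds*, J. Math. Anal. Appl. 326 (2007), 1370–1378.

[B] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995), 241–279.

[BJ] S. Baaj, P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris Sér. I 296 (1983), 875–878.

[C] P. R. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973), 401–414.

[F] M. Fries, *The relative index theorem and a characterization of Fredholm operators*, arXiv:2511.06375.

[G] H. Guo, *Index of equivariant Callias-type operators and invariant metrics of positive scalar curvature*, arXiv:1803.05558. Statements and numbering refer to the arXiv version.

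[GHM1] H. Guo, P. Hochs, V. Mathai, *Equivariant Callias index theory via coarse geometry*, Ann. Inst. Fourier 71 (2021), 2387–2430; arXiv:1902.07391.

[GHM2] H. Guo, P. Hochs, V. Mathai, *Coarse geometry and Callias quantisation*, Trans. Amer. Math. Soc. 374 (2021), 2479–2520; arXiv:1909.11815.

[GHM3] H. Guo, P. Hochs, V. Mathai, *Positive scalar curvature and an equivariant Callias-type index theorem for proper actions*, Ann. K-Theory 6 (2021), no. 2; arXiv:2001.07336.

[K] G. Kasparov, *Elliptic and transversally elliptic index theory from the viewpoint of KK-theory*, J. Noncommut. Geom. 10 (2016), 1303–1378.

[Ke] J. Keesling, *The one-dimensional Čech cohomology of the Higson compactification and its corona*, Topology Proc. 19 (1994), 129–148.

[Ko] Yu. A. Kordyukov, *Functional calculus for tangentially elliptic operators on foliated manifolds*, in: Analysis and Geometry in Foliated Manifolds, World Scientific, 1995.

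[L] E. C. Lance, *Hilbert C\*-modules*, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

[R] J. Roe, *Finite propagation speed and Connes' foliation algebra*, Math. Proc. Cambridge Philos. Soc. 102 (1987), 459–466.

[W] C. Wahl, *On the noncommutative spectral flow*, arXiv:math/0602110.
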